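\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\newtheorem*{icorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
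\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tth}{\widetilde{\theta}}

\title{Quiver GIT for Projective Bundles over Varieties with Tilting Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karmazyn proved that a variety $X$ with a tilting bundle is a fine moduli space of modules over the tilting algebra, provided that the skyscraper sheaves are exactly the stable modules of their dimension vector. We remove this hypothesis at the cost of a projective bundle. If $X$ is projective over an affine base and has a tilting bundle, then $X\times\PP^2$, and more generally the projectivisation of any vector bundle of rank at least three on $X$, is a whole quiver GIT quotient with tilting tautological bundle. The stability condition is explicit, and nothing is assumed about the singularities of $X$, the dimension of its fibres, or the stability of its points.

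The cost cannot be avoided. We construct a smooth threefold, projective over an affine base, which has tilting bundles but is not a quiver moduli space, or a component of one, for any of them. Its largest fibre is a surface, so Karmazyn's positive result for fibres of dimension at most one is sharp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $X$ be projective over an affine scheme of finite type over $\CC$, let $T$ be a tilting bundle on $X$, and put $A=\End_X(T)^{\op}$. Each closed point $x$ gives an $A$-module $M_x=\Hom_X(T,\cO_x)$, and these modules share a dimension vector $d_T$. The main theorem of Karmazyn \cite[Section 4]{Kar} identifies $X$ with the fine moduli space of $\theta$-stable $A$-modules of dimension vector $d_T$, with tautological bundle $T^\vee$, under two hypotheses:
\begin{itemize}
\item[(H1)] every $M_x$ is $\theta$-stable;
\item[(H2)] every $\theta$-semistable module of dimension vector $d_T$ is isomorphic to some $M_x$.
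\end{itemize}
When both hold we say that $(T,\theta)$ \emph{reconstructs} $X$. Bergman and Proudfoot call $\theta$ \emph{great} if (H1) holds, and they had earlier shown in a smooth setting that $X$ is then a connected component of the moduli space \cite[Theorem 2.4]{BP}.

The difficulty lies in verifying the hypotheses. Karmazyn did so for the tilting bundles of Van den Bergh \cite{VdB}, when the fibres have dimension at most one \cite[Corollary 5.2.5]{Kar}. Other cases include del Pezzo surfaces \cite{CW,QZ}, toric quiver flag varieties \cite{CG} and Grassmannians of lines \cite{Gre}, and Craw, Ito and Karmazyn \cite{CIK} study (H2) when $T^\vee$ is globally generated. Chan and Lerner \cite{CL} and Abdelgadir and Chan \cite{AC} take another route, replacing King's moduli problem by different ones.

We keep King's moduli problem and ask what follows from the mere existence of a tilting bundle. The best conceivable answer is that $X$ is always reconstructed by some pair $(T,\theta)$. We prove that this is true for $X\times\PP^2$ and false for $X$.

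\subsection{Removing the Bijection Hypothesis}
Let $L$ be an ample line bundle and $V$ a vector bundle of rank $m+1\ge2$ on $X$. Let $p\colon Y=\PP(V\otimes L^n)\to X$ be the bundle of rank one quotients. The scheme $Y\cong\PP(V)$ is independent of $n$, although $\cO_Y(1)$ is not. Set
\[
\tT=\bigoplus_{j=0}^m p^*T\otimes\cO_Y(-j),\qquad \tA=\End_Y(\tT)^{\op}.
\]
An $\tA$-module has a corresponding decomposition $M=M^0\oplus\dots\oplus M^m$, and we define
\[
\tth(M)=\dim M^m-\dim M^0 .
\]

\begin{itheorem}[Theorem \ref{Main}]
Let $X$ be a connected scheme, projective over an affine scheme of finite type over $\CC$, with a tilting bundle $T$. For all $n\gg0$ the bundle $\tT$ is tilting, and:
\begin{itemize}
\item[i)] $\tth$ is great and $Y$ is a connected component of the quiver GIT quotient of $\tA$.
\item[ii)] If $m\ge2$ then $Y$ is the whole quiver GIT quotient, and it is a fine moduli space with tautological bundle $\tT^\vee$.
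\item[iii)] The conclusion of ii) also holds for $m=1$ if $T$ admits a great stability condition.
\end{itemize}
\end{itheorem}

The bound $m\ge2$ in ii) is sharp, by Example \ref{Cubic}. The proof rests on one observation. For large $n$, each structure map $M^j\to M^{j+1}$ factors through the module of a finite length sheaf on $X$. If two consecutive structure maps have nonzero composite, then the middle term is trapped between two finite length sheaves, and its dimension forces it to be a point.

Tilting bundles of this shape are a standard consequence of Orlov's projective bundle theorem \cite{Orl}. Encoding sheaves by their sections in widely separated degrees is an idea we take from \'Alvarez-C\'onsul and King \cite{ACK}. The closest earlier result is that of Craw and Green \cite{CG}, whose varieties are particular towers of projective bundles over a point.

\subsection{Applications}
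The theorem can be iterated. It also gives, for fibres of any dimension, a counterpart of \cite[Corollary 5.2.5]{Kar} with the stability condition used there.

\begin{icorollary}[Corollaries \ref{Towers} and \ref{Cyclic}]
Let $X$ and $T$ be as above. Every tower of projective bundles over $X$ of relative dimension at least two is reconstructed by some tilting bundle and stability condition. If $\cO_X$ is a summand of $T$, then $X\times\PP^1\times\PP^1$ is the fine moduli space of modules over a tilting algebra that are generated at the vertex of the structure sheaf.
\end{icorollary}

The scheme $X$ itself is a fine moduli space for a triangular matrix algebra over $A$ (Corollary \ref{Triangular}), but the tautological bundle is then not tilting in general.

\subsection{Varieties That Cannot Be Reconstructed}
If $X$ has a tilting bundle $T$ then $H^{>0}(X,\cO_X)=0$, because $\cO_X$ is a summand of $\sEnd(T)$. So if the fibres have dimension at most one, \cite[Corollary 5.2.5]{Kar} applies over $H^0(X,\cO_X)$ and some tilting bundle reconstructs $X$. This stops being true for fibres of dimension two.

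\begin{itheorem}[Theorem \ref{Counter}]
There is a smooth threefold $X$ with a projective birational morphism to an affine variety, whose exceptional locus is a smooth rational surface $Z$, such that:
\begin{itemize}
\item[i)] $X$ has a tilting bundle with $\cO_X$ as a summand.
\item[ii)] For every tilting bundle on $X$ and every $\theta$ making all the $M_x$ semistable, the morphism from $X$ to the quiver GIT quotient contracts $Z$ to a point.
\end{itemize}
In particular no tilting bundle on $X$ admits a great stability condition.
\end{itheorem}

The obstruction is that a GIT polarisation must have nonpositive degree on $K_Z$. It is a relative version of the mechanism behind the rationality criterion of Brown and Shipman \cite[Theorem B]{BS}. The main work is to build a tilting bundle on a threefold whose Picard group is too small to contain such a polarisation. Extending a bundle from $Z$ to a formal neighbourhood, as in \cite[Section 6]{TU}, is not enough, since completion enlarges the Picard group. We extend to a Zariski neighbourhood by adapting Thomason's argument on dense subcategories \cite{Tho}.

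We do not decide whether there is such an example that is projective over $\CC$. Nor do we decide whether $X\times\PP^1$ is always reconstructed by some pair other than $(\tT,\tth)$.

\subsection{Outline}
Section \ref{Prelim} fixes conventions and Section \ref{Lemmas} contains the lemmas on modules. The main theorem is proved in Section \ref{Results}. Section \ref{Applications} gives the corollaries and constructs the two examples.

\section{Preliminaries}\label{Prelim}

\subsection{Geometric and Notational Preliminaries}
Throughout, $R$ is a finitely generated commutative $\CC$-algebra and $X$ is a connected scheme, projective over $\Spec(R)$. It need not be reduced or irreducible. Points are closed points, $E_x$ is the fibre of a vector bundle $E$ at $x$, and $(-)^*$ is the $\CC$-linear dual. Modules are left modules unless we say otherwise.

\subsection{Derived Categories and Tilting}\label{Tilting}
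A vector bundle $T$ is \emph{tilting} if $\Ext^{>0}_X(T,T)=0$ and $T$ generates the derived category $D(X)$ of quasicoherent sheaves. Let $r=\rk T$ and $A=\End_X(T)^{\op}$, and write
\[
\Phi=\Hom_X(T,-),\qquad \Psi=T\otimes_A-,\qquad M_x=\Phi(\cO_x)=T_x^* .
\]
The algebra $A$ is finite over $R$, and the derived functors of $\Phi$ and $\Psi$ are inverse equivalences between $D(X)$ and $D(A)$ \cite[Theorem 7.6]{HV}. For a sheaf $F$ of finite length $\Ext^{>0}_X(T,F)=0$. Hence on such sheaves $\Phi$ is exact and fully faithful, its essential image is closed under extensions, and
\[
\Psi\Phi(F)\cong F,\qquad \dim\Phi(F)=r\cdot\operatorname{length}(F).
\]
In particular $\Hom_A(M_x,M_{x'})$ is $\CC$ if $x=x'$ and is zero otherwise.

\subsection{Quivers and Quiver GIT}\label{GIT}
Fix a decomposition $T=\bigoplus_iE_i$ into nonzero summands, which need not be indecomposable or distinct. The idempotents $e_i$ are the vertices of a presentation of $A$ by a quiver with relations \cite[Section 2.4]{Kar}. A finite dimensional module $M$ has dimension vector $(\dim e_iM)_i$, and that of $M_x$ is $d_T=(\rk E_i)_i$.

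A \emph{stability condition} is an integer vector $\theta$ with $\sum\theta_i\rk E_i=0$. Put $\theta(M)=\sum\theta_i\dim e_iM$. A module $M$ with $\theta(M)=0$ is \emph{semistable} if $\theta(N)\ge0$ for all submodules $N$, and \emph{stable} if also $M\ne0$ and the inequality is strict for $N\ne0,M$. The semistable modules form an abelian subcategory, closed under extensions, whose simple objects are the stable modules. A submodule or quotient of a semistable module is semistable if $\theta$ vanishes on it.

Let $\Rep$ be the affine scheme of representations of dimension vector $d_T$, with its action of $G=\prod_i\mathrm{GL}(\rk E_i)/\CC^*$. King \cite{King} constructs the GIT quotient $\cM_\theta$ of the semistable locus $\Rep^{ss}$. It restricts to a geometric quotient of the stable locus. A family $\bigoplus U_i$ of semistable modules over a scheme gives a morphism to $\cM_\theta$, and a positive power of $\bigotimes\det(U_i)^{\theta_i}$ is the pullback of an ample line bundle. As in \cite[Section 2.6]{Kar}, the moduli functor parametrises such families up to twisting by line bundles on the base.

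\section{Preliminary Lemmas}\label{Lemmas}

\subsection{Great Stability Conditions}
Part i) of the next lemma is due to Bergman and Proudfoot in the smooth case, and part ii) is Karmazyn's theorem. We include a proof because we need i) for singular schemes.

\begin{lemma}\label{Open}
Let $T$ be a tilting bundle on $X$ and let $\theta$ be great.
\begin{itemize}
\item[i)] The family $T^\vee$ identifies $X$ with a connected component of $\cM_\theta$.
\item[ii)] If \textup{(H2)} also holds, then $X\cong\cM_\theta$ represents the moduli functor, with tautological bundle $T^\vee$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P\to X$ be the $G$-torsor of bases of the bundles $E_i^\vee$, taken up to a common scalar. There is an equivariant morphism $\tau\colon P\to\Rep$, which we claim is an open immersion.

Let $C$ be a finite dimensional local commutative algebra. For $g\colon\Spec(C)\to X$ we have $g^*T^\vee=\Phi(g_*\cO)$ as $A\otimes C$-modules. By full faithfulness this module determines $g$, and its endomorphism ring is $C$. So $\tau$ is injective on $C$-points.

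Now let $M$ be an $A\otimes C$-module, free over $C$, with $M/\mathfrak m_CM\cong M_x$. As an $A$-module $M$ is an iterated extension of copies of $M_x$. Hence $M=\Phi(F)$, where $F$ is a sheaf of length $\dim C$ supported at $x$, with an action of $C$ such that $F/\mathfrak m_CF\cong\cO_x$. By Nakayama's lemma $H^0(F)$ is free of rank one over $C$. The action $\cO_{X,x}\to\End_C(H^0(F))=C$ defines $g$ with $M\cong g^*T^\vee$. Therefore $\tau$ induces isomorphisms of completed local rings. It is also injective on points, which proves the claim.

The image of $\tau$ is an invariant open subset of the stable locus, so $X=P/G$ is open in $\cM_\theta$. Choose generators $f_1,\dots,f_s$ of $R$. The invariant functions $\operatorname{tr}(f_k)/r$ define $\cM_\theta\to\mathbb A^s$, and the composite $X\to\mathbb A^s$ is proper. As $\cM_\theta$ is separated, $X$ is closed in it. This proves i).

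Under (H2) we have $P\cong\Rep^{ss}$. Given a family $U$ over a scheme $S$, local bases define local morphisms to $P$. Their projections to $X$ do not depend on the bases, so they glue to the unique $g\colon S\to X$ for which $U$ is locally isomorphic to $g^*T^\vee$. Since $G$ acts freely on $P$, the local isomorphisms are unique up to units. Hence $U$ and $g^*T^\vee$ differ by a line bundle, proving ii).
\end{proof}

\subsection{Factoring through Sheaves of Finite Length}
Fix a tilting bundle $T$ of rank $r$, an ample line bundle $L$, and a vector bundle $V$ of rank $m+1$ on $X$. For an integer $n$ put
\[
W=V\otimes L^n,\qquad B=\Hom_X(T,T\otimes W).
\]
Then $B$ is an $A$-bimodule, where the left action is through the source and the right action is through the target. In the same way $\mathcal B=\sHom(T,T\otimes V)$ is a sheaf of $A$-bimodules.

\begin{lemma}\label{Uniform}
There is $n_0$ such that, for all $n\ge n_0$ and all $A$-modules $M,N$ of dimension $r$, the natural map
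\[
N^*\otimes_AB\otimes_AM\longrightarrow H^0\bigl(X,(N^*\otimes_A\mathcal B\otimes_AM)\otimes L^n\bigr)
\]
is injective.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_s$ generate $A$ as a $\CC$-algebra. After choosing bases, $M$ and $N$ give a point $t$ of the affine space $S$ of $2s$-tuples of $r\times r$ matrices. The tensor products over $A$ are obtained from those over $\CC$ by imposing the balancing relations for the $a_k$ on both sides. So there is a map of vector bundles $\phi\colon\mathcal B^{\oplus2sr^2}\to\mathcal B^{\oplus r^2}$ on $X\times S$ such that the map in the statement is
\[
\coker H^0(\phi_t\otimes L^n)\longrightarrow H^0(\coker\phi_t\otimes L^n).
\]
This is injective if $H^1(X,\ker\phi_t\otimes L^n)=0$. We must obtain this vanishing uniformly in $t$.

By generic flatness, $S$ is a finite union of locally closed affine subschemes $S'$ over which $\coker\phi$ is flat. The kernel $\mathcal K$ of $\phi|_{X\times S'}$ is then flat over $S'$, and $\mathcal K_t=\ker\phi_t$ for $t\in S'$. Serre vanishing gives $H^{>0}(X\times S',\mathcal K\otimes L^n)=0$ for $n\gg0$. A free resolution of the residue field of $t$ gives a left resolution of $\mathcal K_t$ by finite sums of copies of $\mathcal K$. As $X\times S'$ has finite cohomological dimension, $H^{>0}(X,\mathcal K_t\otimes L^n)=0$ for the same $n$ and every $t\in S'$.
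\end{proof}

For a sheaf $F$, an element $z\in\Phi(F)$ and $b\in B$, write $b\cdot z=(z\otimes1_W)\circ b\in\Phi(F\otimes W)$.

\begin{lemma}\label{Factor}
Let $n\ge n_0$, let $M,N$ be $A$-modules of dimension $r$, and let $\mu\colon B\otimes_AM\to N$ be $A$-linear. Then there are a sheaf $F$ of finite length and $A$-linear maps
\[
\alpha\colon M\to\Phi(F),\qquad\beta\colon\Phi(F\otimes W)\to N
\]
such that $\mu(b\otimes u)=\beta(b\cdot\alpha(u))$ for all $b$ and $u$. If $M=M_x$ we may take $F=\cO_x$ and $\alpha=1$.
\end{lemma}

\begin{proof}
Regard $\mu$ as a linear functional on $D=N^*\otimes_AB\otimes_AM$. This space is finite dimensional, since it is a finite $R$-module killed by the annihilator of $M$ in $R$. By Lemma \ref{Uniform} it is a space of sections of the coherent sheaf
\[
\mathcal H=N^*\otimes_A\sHom(T,\Psi(M)\otimes W).
\]
By Krull's intersection theorem, a nonzero section of $\mathcal H$ has nonzero restriction to some finite subscheme. As $\dim D<\infty$, there is a finite subscheme $\Sigma\subset X$ such that $D\to H^0(\mathcal H|_\Sigma)$ is injective.

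Put $F=\Psi(M)|_\Sigma$ and let $\alpha$ be adjoint to $\Psi(M)\to F$. Then $H^0(\mathcal H|_\Sigma)=N^*\otimes_A\Phi(F\otimes W)$, and the injection sends $\nu\otimes b\otimes u$ to $\nu\otimes b\cdot\alpha(u)$. Extend $\mu$ to a functional on this larger space. The extension is an $A$-linear map $\beta$ with the required property.

If $M=M_x$ then $\Psi(M)=\cO_x$, and we may assume that $\Sigma$ contains $x$.
\end{proof}

\subsection{Modules on a Projective Bundle}\label{Setup}
From now on $m\ge1$, and $n\ge n_0$ is so large that:
\begin{itemize}
\item[(a)] $H^{>0}(X,\sEnd(T)\otimes\Sym^kW)=0$ for $1\le k\le m$;
\item[(b)] $\Hom_X(T,T\otimes\Sym^kW)$ is spanned by products of $k$ elements of $B$, for $1\le k\le m$;
\item[(c)] $n=n_1+n_2$, where $\sEnd(T)\otimes L^{n_1}$ and $V\otimes L^{n_2}$ are globally generated.
\end{itemize}
These hold for all large $n$ by Serre's theorems. For (b), put $\mathcal B_k=\sEnd(T)\otimes\Sym^kV$ and argue by induction on $k$. Apply Serre vanishing for the ample bundle $L\boxtimes L^{k-1}$ on $X\times X$ to the kernel of the surjection from $\mathcal B_1\boxtimes\mathcal B_{k-1}$ onto the sheaf $\mathcal B_k$ on the diagonal.

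Let $p\colon Y=\PP(W)\to X$, $\tT=\bigoplus_{j=0}^mp^*T(-j)$ and $\tA=\End_Y(\tT)^{\op}$. We decompose $\tT$ into the summands $p^*E_i(-j)$. The complex $\mathbb Rp_*\cO_Y(k)$ is $\Sym^kW$ for $k\ge0$ and is zero for $-m\le k<0$. So (a) gives $\Ext^{>0}_Y(\tT,\tT)=0$. If $\mathbb R\Hom_Y(\tT,\mathcal E)=0$, then $\mathbb Rp_*\mathcal E(j)=0$ for $0\le j\le m$. This forces $\mathcal E=0$, as $\cO,\dots,\cO(-m)$ generate the derived category of $\PP^m$ over any affine base. Thus $\tT$ is tilting.

By (b), an $\tA$-module consists of $A$-modules $M^0,\dots,M^m$ with maps $B\otimes_AM^j\to M^{j+1}$ satisfying the relations of $\tA$. We write these maps as $b\otimes u\mapsto bu$. If $m=1$ there are no further relations. The stability condition $\tth$ is given by $\tth(M)=\dim M^m-\dim M^0$.

For $x\in X$ choose a basis $w_0,\dots,w_m$ of $W_x$. For $b\in B$ write $b(x)=\sum_ab_a\otimes w_a$, and let $b_a\in\End(T_x)$ act on $M_x=T_x^*$ by precomposition. By (c), every tuple $(b_0,\dots,b_m)$ of linear endomorphisms of $M_x$ arises from some $b$. Under $\Phi(\cO_x\otimes W)=M_x\otimes W_x$ we have
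\[
b\cdot z=\sum_ab_az\otimes w_a.
\]
A point $y\in Y$ over $x$ is a nonzero vector $\lambda\in\CC^{m+1}$ up to scale. Its module $M_y$ has every component equal to $M_x$, and $b$ acts at each step by $b_\lambda=\sum\lambda_ab_a$.

\begin{lemma}\label{Stable}
Let $M$ be an $\tA$-module with $\dim M^j=r$ for all $j$. Suppose that $Bu=M^{j+1}$ for every nonzero $u\in M^j$ with $j<m$. Then $M$ is $\tth$-stable. In particular $\tth$ is great.
\end{lemma}

\begin{proof}
Let $N$ be a nonzero proper submodule. The hypothesis gives $N^m\ne0$, so $\tth(N)>0$ if $N^0=0$. If $N^0\ne0$ then $N^j=M^j$ for all $j\ge1$. Hence $N^0\ne M^0$ and $\tth(N)=r-\dim N^0>0$. The modules $M_y$ satisfy the hypothesis because $b_\lambda$ can be any endomorphism of $M_x$.
\end{proof}

\begin{lemma}\label{Three}
Let $M$ be an $\tA$-module whose components all have dimension $r$. Let $0<j<m$ and suppose that $B(BM^{j-1})\ne0$. Then there are a point $(x,[\lambda])\in Y$, an identification $M^j=M_x$, and nonzero $A$-linear maps $f\colon M^{j-1}\to M_x$ and $g\colon M_x\to M^{j+1}$, such that
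\[
bu=b_\lambda f(u)\quad(u\in M^{j-1}),\qquad bz=g(b_\lambda z)\quad(z\in M^j).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{Factor} to the structure maps into and out of $M^j$, obtaining $(F,\alpha,\beta)$ and $(F',\alpha',\beta')$. By hypothesis the composite
\[
\Phi(F\otimes W)\xrightarrow{\ \beta\ }M^j\xrightarrow{\ \alpha'\ }\Phi(F')
\]
is nonzero. It comes from a map of sheaves, so its image is $\Phi(F'')$ for a nonzero sheaf $F''$ of finite length. This image has dimension $r\cdot\operatorname{length}(F'')$ and is a subquotient of the $r$-dimensional module $M^j$. So $F''=\cO_x$ for some $x$, and $M^j\cong M_x$.

Identify $M^j$ with $M_x$. Then $\beta$ comes from a map $F\otimes W\to\cO_x$, with components $\beta_a\colon F\to\cO_x$. Put $f_a=\Phi(\beta_a)\alpha$. By the last assertion of Lemma \ref{Factor} we may take $F'=\cO_x$ and $\alpha'=1$, and then $\beta'$ has components $g_a\colon M_x\to M^{j+1}$. Thus
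\[
bu=\sum_ab_af_a(u),\qquad bz=\sum_ag_a(b_az).
\]

Let $c,c'$ be sections of $\sEnd(T)\otimes L^{n_1}$ and let $v,v'$ be sections of $V\otimes L^{n_2}$. The products $(c'v')(cv)$ and $(c'v)(cv')$ are equal in $\Hom_X(T,T\otimes\Sym^2W)$, so they act in the same way on $M^{j-1}$. Trivialise $L_x$. By (c) we can arrange that $c(x)=1$, $v(x)=w_a$ and $v'(x)=w_{a'}$, with $c'(x)$ arbitrary. Hence $g_{a'}\gamma f_a=g_a\gamma f_{a'}$ for all $\gamma\in\End_\CC(M_x)$. Taking $\gamma$ of rank one gives
\[
g_{a'}\otimes f_a=g_a\otimes f_{a'}\quad\text{in }\Hom_\CC(M_x,M^{j+1})\otimes\Hom_\CC(M^{j-1},M_x)
\]
for all $a,a'$. Choose $a$ with $f_a\ne0$. Since some $g_{a'}$ is nonzero, $g_a\ne0$. The identity now shows that $(f_{a'},g_{a'})=\lambda_{a'}(f_a,g_a)$ for scalars $\lambda_{a'}$. Take $f=f_a$ and $g=g_a$.
\end{proof}

When $m=1$ there is no middle term, and a great stability condition on $X$ takes its place.

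\begin{lemma}\label{Two}
Let $m=1$ and let $\theta$ be great for $T$. Let $M$ be an $\tA$-module of dimension vector $d_{\tT}$ with $BM^0=M^1$. Suppose either that no nonzero element of $M^0$ is killed by $B$, or that $M^0$ is $\theta$-stable. Then $M\cong M_y$ for some $y\in Y$.
\end{lemma}

\begin{proof}
For $F$ of finite length, $\Phi(F)$ is $\theta$-semistable and its stable factors are modules $M_x$ with $x$ in the support of $F$. So any submodule or quotient of $\Phi(F)$ of dimension vector $d_T$ is one of these $M_x$.

Factor the structure map of $M$ as in Lemma \ref{Factor}. In the first case $\alpha$ is injective because $B$ kills its kernel. In the second it is injective because it is a nonzero map from a stable module to a semistable one. Hence $M^0\cong M_x$, and we may take $F=\cO_x$ and $\alpha=1$. Then $\beta\colon M_x\otimes W_x\to M^1$ is surjective, so $M^1\cong M_x$. As $\End_A(M_x)=\CC$, the map $\beta$ is given by a nonzero functional $\lambda$ on $W_x$, and $M$ is the module of $(x,[\lambda])$.
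\end{proof}

\section{Results}\label{Results}

We keep the notation of Section \ref{Setup}.

\begin{theorem}\label{Main}
Let $X$ be a connected scheme, projective over an affine scheme of finite type over $\CC$, and let $T$ be a tilting bundle on $X$ with any decomposition. Let $L$ be an ample line bundle and let $V$ be a vector bundle of rank $m+1\ge2$. For all $n\gg0$ the bundle $\tT$ on $Y=\PP(V\otimes L^n)$ is tilting, and:
\begin{itemize}
\item[i)] $\tth$ is great and $Y$ is a connected component of $\cM_{\tth}$.
\item[ii)] If $m\ge2$ then $(\tT,\tth)$ reconstructs $Y$. Thus every semistable module of dimension vector $d_{\tT}$ is stable, and $Y\cong\cM_{\tth}$ is a fine moduli space with tautological bundle $\tT^\vee$.
\item[iii)] The conclusion of ii) also holds for $m=1$ if $T$ admits a great stability condition.
\end{itemize}
\end{theorem}

\begin{proof}
We saw in Section \ref{Setup} that $\tT$ is tilting, and i) follows from Lemmas \ref{Stable} and \ref{Open}. By Lemma \ref{Open} ii) it remains to check (H2).

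Let $M$ be semistable of dimension vector $d_{\tT}$. The submodule generated by $M^0$ has $\tth\ge0$, so it contains $M^m$. The elements of $M^0$ killed by $B$ form a submodule, on which $\tth$ is minus the dimension. So there are no such elements other than zero. Part iii) now follows from Lemma \ref{Two}.

Let $m\ge2$. Since $M^0$ generates $M^m\ne0$, Lemma \ref{Three} applies for every $0<j<m$ and gives data $(x_j,\lambda_j,f_j,g_j)$. If $0<j<m-1$, then $g_j$ and $f_{j+1}$ are nonzero maps $M_{x_j}\to M_{x_{j+1}}$. So $x_j=x_{j+1}$ and both maps are nonzero scalars. Comparing the two descriptions of the action on $M^j$ gives $g_jb_{\lambda_j}=b_{\lambda_{j+1}}f_{j+1}$ for all $b$. Hence $\lambda_j$ and $\lambda_{j+1}$ are proportional.

We thus have a single point $y=(x,[\lambda])$. After rescaling, $M^1=\dots=M^{m-1}=M_x$ with $b$ acting between these terms by $b_\lambda$, while the first and last actions are $b_\lambda f$ and $gb_\lambda$. The kernel of $f$ is killed by $B$, so $f$ is injective. The image of $g$ contains $BM^{m-1}=M^m$, so $g$ is surjective. All components have dimension $r$, so $(f,1,\dots,1,g^{-1})$ is an isomorphism $M\to M_y$.
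\end{proof}

\section{Applications}\label{Applications}

\subsection{Towers and Cyclic Modules}
In this subsection $X$ and $T$ are as in Theorem \ref{Main}.

\begin{corollary}\label{Towers}
Let $Y$ be obtained from $X$ by successively projectivising vector bundles of rank at least two. If $Y\to X$ has relative dimension at least two, then $Y$ is reconstructed by some tilting bundle and stability condition.
\end{corollary}

\begin{proof}
Each stage has a tilting bundle. If the last step has relative dimension at least two, use Theorem \ref{Main} ii). Otherwise there is a previous step, which provides a great stability condition by i), and iii) applies.
\end{proof}

\begin{corollary}\label{Triangular}
Put $B_k=\Hom_X(T,T\otimes L^{kn})$. For $n\gg0$, $X$ is the fine moduli space of $\tth$-stable modules of dimension vector $(d_T,d_T,d_T)$ over
\[
\begin{pmatrix}A&0&0\\ B_1&A&0\\ B_2&B_1&A\end{pmatrix},
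\]
with tautological bundle $T^\vee\otimes(\cO_X\oplus L^n\oplus L^{2n})$.
\end{corollary}

\begin{proof}
Take $V=\cO_X^{\oplus3}$, with basis $t_0,t_1,t_2$. The displayed algebra is the quotient of $\tA$ by the ideal generated by the elements $bt_1$ and $bt_2$ with $b\in B_1$. By (c), these act by zero on a pullback of $\tT^\vee$ exactly when the morphism to $X\times\PP^2$ factors through $\{t_1=t_2=0\}\cong X$.
\end{proof}

Suppose that $E_0=\cO_X$. Karmazyn's stability condition $\theta_T$ takes the value $1-r$ at the vertex $0$ and the value $1$ elsewhere. For a module $M$ of dimension vector $d_T$, being $\theta_T$-semistable, being $\theta_T$-stable and being generated by $e_0M$ are equivalent \cite[Section 5.1]{Kar}. So $\theta_T$ is great if $T^\vee$ is globally generated. In that case $\cM_{\theta_T}$ is the multigraded linear series of \cite{CIK}.

\begin{corollary}\label{Cyclic}
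If $\cO_X$ is a summand of $T$, then $X\times\PP^1\times\PP^1$ has a tilting bundle $T_2$, with the structure sheaf as a summand, such that $(T_2,\theta_{T_2})$ reconstructs it.
\end{corollary}

\begin{proof}
Write $T=\cO_X\oplus T'$ and form $\tT$ on $Y=X\times\PP^1$. Then $\tT=U\oplus p^*T'$ with $U=\cO_Y\oplus p^*T(-1)$. By (c), $U^\vee$ is globally generated and $p^*T'$ is generated by $U$. We perform a mutation, as in \cite{AI}. Generators of the $R$-module $\Hom_Y(U,p^*T')$ give an exact sequence of vector bundles
\[
0\to K\to U^{\oplus a}\to p^*T'\to0
\]
which stays exact under $\Hom_Y(U,-)$. The long exact sequences give $\Ext^{>0}(U,K)=0$, then $\Ext^{>0}(K,\tT)=0$, and then $\Ext^{>1}(K,K)=0$. Any map $K\to p^*T'$ extends to $U^{\oplus a}$ and so lifts to a map $K\to U^{\oplus a}$. Hence $\Ext^1(K,K)=0$ too. The bundle $T_1=U\oplus K$ generates $\tT$, so it is tilting, and $T_1^\vee$ is globally generated.

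Apply the construction of Section \ref{Setup} to $(Y,T_1)$ with $V$ trivial of rank two. This gives a tilting bundle $T_2$ on $Y\times\PP^1$ with globally generated dual, so $\theta_{T_2}$ is great. If $M$ has dimension vector $d_{T_2}$ and is generated at the vertex of the structure sheaf, then $M^0$ is $\theta_{T_1}$-stable and $BM^0=M^1$. Lemma \ref{Two} gives (H2).
\end{proof}

\subsection{Two Dimensional Fibres}
We now prepare the examples, beginning with the obstruction. The definitions of Section \ref{GIT} make sense for any vector bundle $T$.

\begin{proposition}\label{Obstruction}
Suppose that the fibres of $X\to\Spec(R)$ have dimension at most two. Let $Z\subset X$ be a smooth projective surface whose ideal sheaf $I$ is globally generated. Let $T=\bigoplus E_i$ be a nonzero vector bundle with $\Ext_X^{>0}(T,T)=0$, and suppose that $M_x$ is $\theta$-semistable for all $x\in Z$. Then $D=\sum\theta_ic_1(E_i^\vee|_Z)$ is nef and $K_Z\cdot D\le0$.
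\end{proposition}

\begin{proof}
A positive multiple of $D$ is the pullback of an ample class under $Z\to\cM_\theta$, so $D$ is nef.

Coherent sheaves on $X$ have no cohomology above degree two. Hence $H^2(X,\sEnd(T)\otimes I)$ is a quotient of a sum of copies of $H^2(X,\sEnd(T))=0$. It follows that $H^{>0}(Z,\sEnd(T)|_Z)=0$.

The $A$-bimodule $P=\End_Z(T|_Z)$ is finite dimensional, so it embeds in $\bigoplus_x\End(T_x)$ for finitely many points $x\in Z$. The left action makes $P$ a submodule of $\bigoplus_xM_x^{\oplus r}$. The right action makes $P^*$ a left module which is a quotient of $\bigoplus_xM_x^{\oplus r}$. So $\theta(P)\ge0\ge\theta(P^*)$. By the vanishing above,
\[
0\le\theta(P)-\theta(P^*)=\sum_i\theta_i\bigl(\chi_Z(E_i,T)-\chi_Z(T,E_i)\bigr).
\]
By Riemann--Roch the bracket equals $K_Z\cdot\bigl(r\,c_1(E_i)-\rk(E_i)\,c_1(T)\bigr)$. Since $\sum\theta_i\rk E_i=0$, the sum is $-rK_Z\cdot D$.
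\end{proof}

Next we construct threefolds with tilting bundles and controlled Picard group. The following lemma is a version for vector bundles of \cite[Theorem 2.1]{Tho}, and the last paragraph of its proof is Thomason's argument.

\begin{lemma}\label{Dense}
Let $Z$ be a smooth projective variety and let $\Gamma\subset\Pic(Z)$ be a subgroup containing an ample line bundle. Let $\mathcal C$ be the smallest class of vector bundles which contains $0$ and the line bundles in $\Gamma$ and has the following property: in an exact sequence of vector bundles $0\to F'\to F\to F''\to0$ with $F'\in\mathcal C$, we have $F\in\mathcal C$ if and only if $F''\in\mathcal C$. Then $\mathcal C$ contains every vector bundle whose class lies in the subgroup of $K_0(Z)$ generated by $\Gamma$.
\end{lemma}

\begin{proof}
Fix a vector bundle $E$. We claim that for every $j\ge1$ and every vector bundle $F$ there is an exact sequence
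\[
0\to K\to C\to F\to0\qquad\text{with }C\in\mathcal C\text{ and }\Ext^j(E,K)=0.
\]
For $j>\dim Z$ any surjection from a sum of line bundles in $\Gamma$ will do. Assume the claim for $j+1$. Choose sequences $0\to K_0\to C_0\to F\to0$ and $0\to K_1\to C_1\to K_0\to0$ with $C_0,C_1\in\mathcal C$ and $\Ext^{j+1}(E,K_1)=0$. Embed $C_1$ as a subbundle of a sum $P$ of line bundles in $\Gamma$, chosen so ample that $\Ext^j(E,P)=0$. Then $C=\coker(C_1\to C_0\oplus P)$ lies in $\mathcal C$. It surjects onto $F$ with kernel $P/K_1$, and $\Ext^j(E,P/K_1)=0$. This proves the claim. Taking $j=1$ and $F=E$ shows that every vector bundle is a summand of a member of $\mathcal C$.

Say that $F\sim F'$ if $F\oplus C\cong F'\oplus C'$ for some $C,C'\in\mathcal C$. By the above, the equivalence classes form a group under direct sum. Given an exact sequence $0\to F'\to F\to F''\to0$, choose $U',U''$ with $F'\oplus U'$ and $F''\oplus U''$ in $\mathcal C$. Then $F\oplus U'\oplus U''\in\mathcal C$, so $F\sim F'\oplus F''$. We obtain a homomorphism from $K_0(Z)$ to this group, and it kills $\Gamma$. So a bundle $F$ as in the statement satisfies $F\oplus C\cong C'$ with $C,C'\in\mathcal C$, and hence $F\in\mathcal C$.
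\end{proof}

\begin{proposition}\label{Lift}
Let $Z$ be a smooth connected divisor in a smooth projective threefold $Q$, and let $\Gamma$ be the image of $\Pic(Q)\to\Pic(Z)$. Let $T_Z$ be a tilting bundle on $Z$ whose class lies in the subgroup of $K_0(Z)$ generated by $\Gamma$. Then there are a smooth threefold $X\supset Z$ and a projective birational morphism $\pi\colon X\to\Spec(R)$ to an affine variety such that:
\begin{itemize}
\item[i)] $Z$ is the set-theoretic fibre over a point $o$, $\pi$ is an isomorphism away from $o$, and the ideal sheaf $I$ of $Z$ is globally generated.
\item[ii)] The image of $\Pic(X)\to\Pic(Z)$ is $\Gamma$.
\item[iii)] $X$ has a tilting bundle $T$ with $T|_Z\cong T_Z$. If $\cO_Z$ is a summand of $T_Z$, then $T\oplus\cO_X$ is also tilting.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{Dense}, $T_Z$ is obtained from line bundles in $\Gamma$ by finitely many extensions and quotients by subbundles. Let $F$ be the sum of all the bundles that occur, including $T_Z$. Let $H$ be very ample on $Q$ and put $\cN=\cO_Q(kH-Z)$. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, there is $k_0$ such that $\sEnd(F)(k_0H)$ has no higher cohomology after twisting by any nef line bundle on $Z$. So we can choose $k$ such that $\cN$ is very ample and
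\begin{equation}\label{Van}
H^{>0}(Z,\sEnd(F)\otimes\cN^j)=0\qquad\text{for all }j\ge1.
\end{equation}

\emph{The threefold.} We use the standard device of modifying $Q$ along an ample curve in $Z$. Let $z\in H^0(\cO_Q(Z))$ define $Z$. Choose $g\in H^0(\cO_Q(kH))$ whose zero locus is smooth and meets $Z$ transversally in an irreducible curve $C$. Let $q\colon\Spec_Q\bigoplus_{j\ge0}\cN^j\to Q$ be the total space of $\cN^{-1}$, with tautological section $v$ of $q^*\cN^{-1}$. Define $X$ inside it by
\[
z=vg .
\]
Where $g\ne0$, the map $q$ identifies $X$ with $Q\setminus\{g=0\}$. The locus $\{g=0\}$ in $X$ is the integral surface $q^{-1}(C)$, and $X$ is smooth there because $dz$ and $dg$ are independent along $C$. So $X$ is a smooth irreducible threefold. The class of $q^{-1}(C)$ is $q^*(kH)$, so $q^*\colon\Pic(Q)\to\Pic(X)$ is surjective.

The total space of $\cN^{-1}$ is the blow-up, at its vertex $o$, of the affine cone over $Q$ embedded by $\cN$. Let $\Spec(R)$ be the image of $X$ in this cone. We have $X\cap\{v=0\}=Z$, with ideal $I\cong q^*\cN$, which is ample and globally generated. This gives i) and ii). Both persist when $\Spec(R)$ is shrunk to an affine open neighbourhood of $o$, since line bundles extend from open subsets of a smooth variety.

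\emph{Extending the bundle.} Let $\cG$ be a vector bundle on $X$. Serre vanishing and descending induction along $0\to I^{j+1}\to I^j\to\cN^j|_Z\to0$ show that
\begin{equation}\label{Desc}
H^{>0}(Z,\cG|_Z\otimes\cN^j)=0\text{ for all }j\ge j_0\quad\Longrightarrow\quad H^{>0}(X,\cG\otimes I^{j_0})=0.
\end{equation}
Suppose that $\cG_1,\cG_2$ restrict to summands of $F$. By \eqref{Van} and \eqref{Desc} with $j_0=1$, restriction
\[
\Ext^i_X(\cG_1,\cG_2)\to\Ext^i_Z(\cG_1|_Z,\cG_2|_Z)
\]
is surjective for all $i$. So an extension of the restrictions lifts to $X$. An inclusion of a subbundle lifts to a map whose degeneracy locus is closed and disjoint from $Z$. As $\pi$ is proper, we can remove this locus by shrinking $\Spec(R)$, and then the quotient lifts too. The line bundles in $\Gamma$ lift, so after finitely many steps we have a vector bundle $T$ with $T|_Z\cong T_Z$.

\emph{The bundle is tilting.} By \eqref{Van} and \eqref{Desc} with $j_0=0$ we have $\Ext^{>0}_X(T,T)=0$. Call a vector bundle $\cG$ on $X$ \emph{positive} if $\Ext^{>0}_Z(T_Z,\cG|_Z)=0$. The tilting equivalence on $Z$ then gives a left resolution of $\cG|_Z$ by finite sums of copies of $T_Z$. Hence $\Ext_Z^{>0}(T_Z,\cG|_Z\otimes\cN^j)=0$ for $j\ge1$, and by \eqref{Desc} the map $\Hom_X(T,\cG)\to\Hom_Z(T_Z,\cG|_Z)$ is surjective.

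Let $\epsilon\colon T^{\oplus a}\to\cG$ be given by generators of the $R$-module $\Hom_X(T,\cG)$. It is surjective along $Z$, by what we have just shown. It is surjective away from $Z$, because there $\pi$ is an isomorphism onto an open subset of $\Spec(R)$. Moreover $\Hom_Z(T_Z,\epsilon|_Z)$ is surjective, so $\ker\epsilon$ is again positive. Iterating, $\cG$ has a left resolution by sums of copies of $T$. So it lies in the localising subcategory generated by $T$.

This applies to $I^j$ for all $j\gg0$. The Koszul complex on generating sections of $I$ then shows, by descending induction, that this subcategory contains $I^j$ for every $j\in\ZZ$. The powers of an ample line bundle generate $D(X)$ \cite[Example 1.10]{Nee}, so $T$ is tilting. If $\cO_Z$ is a summand of $T_Z$, the same argument applies to $T\oplus\cO_X$.
\end{proof}

We apply this to a well-known exceptional collection; see for example \cite{HP}. Let $Z$ be the blow-up of $\PP^2$ at $s\ge3$ distinct points, with line class $h$ and exceptional curves $\ell_1,\dots,\ell_s$. Put
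\[
\mathcal T=\cO(-h)\oplus\bigoplus_{k=1}^s\cO(\ell_k-h)\oplus\cO\oplus\cO(h)^{\oplus(s-2)} .
\]

\begin{lemma}\label{Surface}
The bundle $\mathcal T$ is tilting. If a subgroup $\Gamma\subset\Pic(Z)$ contains $K_Z$ and an ample class, then for some $c\ge1$ the class of $\mathcal T^{\oplus c}$ lies in the subgroup of $K_0(Z)$ generated by $\Gamma$.
\end{lemma}

\begin{proof}
The derived pushforward to $\PP^2$ of each line bundle summand of $\sEnd(\mathcal T)$ is either $\cO(a)$ with $|a|\le2$, or the ideal of a point twisted by $\cO(a)$ with $0\le a\le2$. None of these has higher cohomology. The summands of $\mathcal T$ generate the pullback of $D(\PP^2)$ and the sheaves $\cO_{\ell_k}(-1)$, so they generate $D(Z)$ by \cite{Orl}.

A class in $K_0(Z)$ with zero rank and first Chern class is a multiple of the class $[\mathrm{pt}]$ of a point. The multiplicities were chosen so that $c_1(\mathcal T)=K_Z$. Hence $[\mathcal T]-[\omega_Z]-(\rk\mathcal T-1)[\cO]\in\ZZ[\mathrm{pt}]$. For $D\in\Gamma$ ample we have $([\cO]-[\cO(-D)])^2=D^2[\mathrm{pt}]$, so $c=D^2$ works.
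\end{proof}

\subsection{Example: A Threefold with No Great Stability Condition}

\begin{lemma}\label{Pair}
There is a smooth projective threefold $Q$ containing a surface $Z$, the blow-up of $\PP^2$ at $s\ge17$ distinct points, with the following property. The image $\Gamma$ of $\Pic(Q)\to\Pic(Z)$ contains $K_Z$, and $K_Z\cdot D>0$ for every nonzero nef $D\in\Gamma$.
\end{lemma}

\begin{proof}
Let $S\subset\PP^2\times\PP^1\subset\PP^5$ be the graph of a general pencil of plane quartics. It is the blow-up of $\PP^2$ at $16$ points, with hyperplane class $H=5h-\sum_{k\le16}\ell_k$. So $H^2=9$ and $K_S\cdot H=1$.

Blow up $\PP^5$ along $S$. The exceptional divisor is $\Delta=\PP(J)$, where $J$ is the rank three conormal bundle. Choose $t$ so large that $tH-\Delta$ is very ample and $c_2(J(tH))=27t^2+O(t)$ is nonzero. Let $Q$ be the intersection of two general members of $|tH-\Delta|$ and put $Z=Q\cap\Delta$. By Bertini's theorem $Q$ and $Z$ are smooth and irreducible. By the Lefschetz theorem $\Pic(Q)$ is generated by $H$ and $\Delta$. Adjunction gives $K_Z=((2t-6)H+\Delta)|_Z$, so
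\[
\Gamma=\ZZ H+\ZZ K_Z .
\]

Each fibre of $Z\to S$ is cut out of a plane by two linear forms. For a given point of $S$, dependence of these forms is a condition of codimension two on the pair of equations, and the vanishing of both has codimension six. So for a general pair every fibre is a point, except for finitely many lines, and none of these lies over $\ell_1,\dots,\ell_{16}$. There is at least one line. Otherwise $J(tH)$ would have a trivial subbundle of rank two, and its second Chern class would vanish. Thus $Z\to S$ is a birational morphism of smooth surfaces with irreducible exceptional fibres, and $Z$ is the blow-up of $\PP^2$ at $s\ge17$ distinct points.

On $Z$ we have $H^2=9$, $K_Z\cdot H=1$, $K_Z^2=9-s$ and $H\cdot\ell_s=0$. Let $D=aH-bK_Z$ be nef. Then $b=D\cdot\ell_s\ge0$ and $9a-b=D\cdot H\ge0$, so $a\ge0$. Therefore $K_Z\cdot D=a+(s-9)b$ is positive unless $a=b=0$.
\end{proof}

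\begin{theorem}\label{Counter}
There is a smooth threefold $X$ with a projective birational morphism to an affine variety, whose exceptional locus is a smooth rational surface $Z$, such that:
\begin{itemize}
\item[i)] $X$ has a tilting bundle with $\cO_X$ as a summand.
\item[ii)] Let $T$ be any nonzero vector bundle on $X$ with $\Ext^{>0}_X(T,T)=0$, with any decomposition. If all the $M_x$ are $\theta$-semistable, then $X\to\cM_\theta$ contracts $Z$ to a point.
\end{itemize}
In particular no tilting bundle on $X$ admits a great stability condition. Moreover, there is no quiver with relations for which $X$ embeds in a fine moduli space of stable representations so that the tautological bundle restricts to a tilting bundle.
\end{theorem}

\begin{proof}
Take $Z\subset Q$ from Lemma \ref{Pair} and $T_Z=\mathcal T^{\oplus c}$ from Lemma \ref{Surface}. Proposition \ref{Lift} produces $X$ and proves i).

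In ii), the class $D=\sum\theta_ic_1(E_i^\vee|_Z)$ lies in $\Gamma$ by Proposition \ref{Lift} ii). By Proposition \ref{Obstruction} it is nef with $K_Z\cdot D\le0$. Lemma \ref{Pair} forces $D=0$. A multiple of $D$ is the pullback of an ample class on $\cM_\theta$, so $Z$ is contracted. If $T$ is tilting, Lemma \ref{Open} shows that $\theta$ is not great.

For the last assertion, suppose that $X$ embeds in a fine moduli space of $\theta$-stable modules over an algebra $\Lambda$, with tilting tautological bundle $U=\bigoplus U_i$. Put $T=U^\vee$. Then $\Lambda$ acts on each $U_x=M_x$ through $\End_X(U)=A$, so every $A$-submodule is a $\Lambda$-submodule. Hence $\theta$ is great for $T$, a contradiction.
\end{proof}

By Theorem \ref{Main}, this threefold is a component of a quiver moduli space with tilting tautological bundle after multiplying by $\PP^1$, and a whole such moduli space after multiplying by $\PP^2$.

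\subsection{Example: Extra Components in Rank Two}

\begin{example}\label{Cubic}
We show that Theorem \ref{Main} ii) fails for $m=1$. Let $Z$ be a smooth cubic surface in $Q=\PP^3$, so that $s=6$ and $\Gamma=\ZZ K_Z$. Proposition \ref{Lift} and Lemma \ref{Surface} give a smooth threefold $X$ and a tilting bundle $T$ with $T|_Z\cong\mathcal T^{\oplus c}$. Take any decomposition $T=\bigoplus E_i$. By the Krull--Schmidt theorem on $Z$, and because $c_1(E_i|_Z)\in\ZZ K_Z$, there are integers $a_i,b_i,c_i\ge0$ with
\[
E_i|_Z\cong\cO(-h)^{\oplus a_i}\oplus\bigoplus_{k=1}^6\cO(\ell_k-h)^{\oplus b_i}\oplus\cO^{\oplus c_i}\oplus\cO(h)^{\oplus(a_i+3b_i)} .
\]
Let $F_0\subset T|_Z$ be the sum of the copies of $\cO(h)$. Let $F_1$ be the sum of the copies of $\cO(h)$, $\cO$ and $\cO(\ell_k-h)$ for $k\le3$. Neither has a nonzero map to the remaining summands, so both are preserved by $\End_X(T)$. For $x\in Z$ we obtain quotient $A$-modules $\rho_a\colon M_x\to N_a=\Hom(F_a,\cO_x)$, and
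\[
\dim e_i(N_0\oplus N_1)=2(a_i+3b_i)+c_i+3b_i=\rk E_i .
\]

Let $V$ have rank two and let $n$ be as in Section \ref{Setup}. Define an $\tA$-module of dimension vector $d_{\tT}$ by taking $M^0=M_x$ and $M^1=N_0\oplus N_1$, with structure map the composite
\[
B\otimes_AM_x\longrightarrow M_x\otimes W_x\cong M_x\oplus M_x\xrightarrow{\ \rho_0\oplus\rho_1\ }N_0\oplus N_1 .
\]
By (c), every nonzero element of $M^0$ generates $M^1$. So $M$ is $\tth$-stable by Lemma \ref{Stable}. It is not the module of a point of $Y$, because $M^1$ is a decomposable $A$-module. Hence $\cM_{\tth}$ has a connected component other than $Y$.
\end{example}

\end{document}
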